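# Limits of validity of interchain mean-field theory for quasi-one-dimensional Ginzburg-Landau systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The ordering temperature of coupled Ginzburg-Landau chains with a complex order parameter is usually found from $J\chi_1=1$, where $J$ is the interchain coupling and $\chi_1$ the exact susceptibility of one chain. The error of this condition is determined here rigorously, up to absolute constants, for all values of the coefficients $a$, $b$, $c$. At the true transition $J\chi_1-1$ lies between two constant multiples of $\min(1,\mathcal G)/n$. Here $n$ is the number of neighbouring chains, all equally coupled, and $\mathcal G=bT/(c^{1/2}J^{3/2})$. For a tetragonal crystal $1<J\chi_1<1.654$, whatever the temperature dependence of the coefficients. The error does not disappear at large anisotropy. For constant coefficients and vanishing interchain coupling, the transition lies between 3.5 and 22.3 per cent below its mean-field position.

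## I. Introduction

### A. Motivation

Charge-density-wave conductors, spin-density-wave salts and superconductors built from molecular chains owe their ordering transitions to the coupling between the chains. The standard description solves one chain exactly and replaces its neighbours by a mean field [1]. McKenzie [2] carried this out for a complex order parameter, keeping both amplitude and phase fluctuations. He obtained the transition temperature $T_{3D}$ and estimated a nearly parameter-independent critical region of 5–8 per cent.

The interchain mean field is an uncontrolled step in that theory. Reference [2] expected it to be reasonable at large anisotropy. It asked for a quantitative criterion, for a description of the crossover to strong coupling, and for the effect of temperature-dependent coefficients.

Later work on spin chains includes expansions in the inverse coordination number [3] and reaction-field and Bethe approximations [4]. Simulations show that at weak coupling the four neighbours of a chain act like 2.78 for Heisenberg spins [5] and 3.04 for Ising spins [6]. These results do not bound the error for Ginzburg-Landau chains.

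Rigorous work concerns the equivalent problems of quantum anharmonic crystals [7,8] and quantum rotors [9]. It gives mean-field conditions for disorder and infrared conditions for order. For anharmonic crystals the two involve different single-chain quantities (see the Appendix).

This paper bounds the error from both sides, by expressions of the same order, throughout the parameter space.

### B. Overview

The free energy functional is

$$F=\sum_i\int dz\left[a|\phi_i|^2+b|\phi_i|^4+c|\partial_z\phi_i|^2\right]-\sum_{i,j}J_{ij}\int dz\,{\rm Re}\,\phi_i^*\phi_j ,\tag{1}$$

with $b,c>0$ and $a$ of either sign. The chains are infinitely long. They form a periodic array of $N=L^d$ chains, with $L$ even and $d\ge2$, so each has $n=2d$ neighbours. The nearest-neighbour coupling $J_{ij}>0$ may depend on the axis, and $J=\sum_jJ_{ij}$. A tetragonal crystal has $d=2$ and equal couplings. Define

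$$m_L^2=\Big\langle\Big|\frac1N\sum_i\phi_i(0)\Big|^2\Big\rangle,\qquad \chi_L=\frac1T\sum_i\int dz\,\langle\phi_i(z)\phi_0(0)^*\rangle .$$

The system is *ordered* if $\liminf_{L\to\infty} m_L>0$, and *disordered* if $\chi_L$ stays bounded. A *transition point* is a set of parameters interior to neither region. It is not assumed that the two regions meet.

Let $\chi_1$ be the susceptibility of an isolated chain, and put

$$w=J\chi_1,\qquad \mathcal G=\frac{bT}{c^{1/2}J^{3/2}} .$$

The theory of Ref. [2] places the transition at $w=1$. One more single-chain number is needed, the repulsion parameter $r\in(0,1)$ of Eq. (10).

The lattice enters through $p$, the smallest nearest-neighbour value of $J_{ij}/J$, and through

$$I=\int\frac{d^dk}{(2\pi)^d}\frac1{\sqrt{1-\gamma_k}},\qquad I'=\int\frac{d^dk}{(2\pi)^d}\frac{\gamma_k^2}{\sqrt{1-\gamma_k}},\qquad \gamma_k=\sum_j\frac{J_{0j}}{J}\cos(k\cdot j).$$

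For a tetragonal crystal $p=1/4$, and the standard spin-wave integral has the value $I=1.2858$.

Three statements are proved.

**(A)** *If $w>I^2$ the system is ordered, and $\liminf m_L\ge\langle|\phi|\rangle_1\,(1-I/\sqrt w)$.* The subscript 1 denotes an average for an isolated chain.

**(B)** *If $(1-p)w+p(1-r)w^3<1$ the system is disordered.*

**(C)** *If $w-1>w^3(w+1)I'\mathcal G$ the system is ordered.*

Together they give the main result. *There are absolute constants $c_1,c_2>0$ such that, for equal couplings and any $d\ge2$, every transition point satisfies*

$$\boxed{\;c_1\,\frac{\min(1,\mathcal G)}{n}\;\le\;J\chi_1-1\;\le\;c_2\,\frac{\min(1,\mathcal G)}{n}\;}\tag{2}$$

All of these statements refer to a single temperature, so $a$, $b$ and $c$ may depend on $T$ in any way.

Section II establishes the required properties of one chain. Section III proves (A)–(C) and Eq. (2). Section IV converts them into bounds on the transition temperature and can be read on its own. Earlier criteria are compared in the Appendix.

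## II. One-dimensional Ginzburg-Landau theory

### A. Transfer operator

Write $\phi=(T/4c)^{1/2}q$ with $q=\rho e^{i\theta}$, and set

$$\alpha=\frac a{4c},\qquad\beta=\frac{bT}{16c^2},\qquad K_{ij}=\frac{J_{ij}}{4c},\qquad K=\frac J{4c}.$$

The transfer-matrix method [10] turns (1) into the ground-state problem for

$$H=\sum_ih_i-\sum_{i,j}K_{ij}\,{\rm Re}\,\bar q_iq_j,\qquad h=-\nabla^2+\alpha\rho^2+\beta\rho^4 .$$

Let $\Psi(\rho)>0$ be the ground state of $h$ and $e_0$ its energy. Put

$$C(z)=\langle q(z)\bar q(0)\rangle_1,\qquad X=\int C(z)\,dz=4c\chi_1 .$$

Then $w=KX$ and $\mathcal G=2\beta/K^{3/2}$. By rescaling, $\beta^{2/3}X$ depends only on $\tau=\alpha\beta^{-2/3}$. For $a<0$ one has $\tau=-2\kappa^{-1/3}$, where $\kappa=2(bT)^2/(|a|^3c)$ is the fluctuation parameter of Ref. [2].

### B. Shape of the linear response

Let $f=u(\rho)e^{i\theta}$ solve $(h-e_0)f\Psi=q\Psi$, with $f\Psi$ square integrable. The resolvent preserves positivity in this angular momentum sector, so $u>0$. Moreover

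$$\frac X2=\langle\rho u\rangle_1=\langle|\nabla f|^2\rangle_1,\qquad|\nabla f|^2=u'^2+\frac{u^2}{\rho^2}.\tag{3}$$

The control of amplitude fluctuations rests on the following fact.

*For every $\alpha$ and every $\beta>0$, the function $u$ is nondecreasing, while $u/\rho$ and $|\nabla f|^2$ are nonincreasing.*

To prove it, put $g=-\Psi'/\Psi$, $v=g/\rho$ and $\eta=u/\rho$. The equations for $\Psi$ and $u$ are

$$\rho v'+2v-\rho^2v^2+\alpha\rho^2+\beta\rho^4=e_0=2v(0),\qquad u''+\eta'-2gu'+\rho=0 .\tag{4}$$

They imply five identities:

$$(-\rho\Psi^2v')'=\rho^{-1}\Psi^2\,\big[\,2\beta\rho^4-4(v-v(0))\,\big],\tag{5}$$

$$(-\Psi^2g'')'=\rho^2\Psi^2\,\big[\,8\beta-(v'/\rho)(3/\rho^2+2g')\,\big],\tag{6}$$

$$(\rho^3\Psi^2\eta')'=\rho^3\Psi^2\,\big[\,2v\eta-1\,\big],\tag{7}$$

$$(-\rho\Psi^2u')'=\rho\Psi^2\,\big[\,\rho-\eta/\rho\,\big],\tag{8}$$

$$(\Psi^2u'')'=\rho^{-1}\Psi^2\,\big[\,2\rho^2v'u'+3\eta'\,\big].\tag{9}$$

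For (5), divide the first of Eqs. (4) by $\rho^2$ and differentiate. For (6), multiply (5) by $\rho/\Psi^2$ and differentiate. Equations (7) and (8) are rearrangements of the second of Eqs. (4). For (9), differentiate that equation and subtract $1/\rho$ times the original.

Each identity has the form $Y'=PS$, with $P>0$ and $S$ the expression in square brackets. Each $Y$ vanishes at $\rho=0$, because $g$ and $u$ are smooth and odd. Each $Y$ also vanishes at infinity. Indeed, by the standard large-$\rho$ asymptotics, $\ln\Psi\sim-\sqrt\beta\rho^3/3$, while $g$, $u$ and their derivatives grow at most as powers.

Suppose that on any interval where $Y>0$, the function $S$ stays positive once it is positive. Then $Y\le0$ everywhere. To see this, take a maximal interval where $Y>0$. The function $S$ is positive arbitrarily close to its left end, so $Y$ increases throughout and cannot return to zero.

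This observation is applied to the five identities in turn, using

$$\rho^2v'=\int_0^\rho s\,g''(s)\,ds,\qquad\rho^2\eta'=\int_0^\rho s\,u''(s)\,ds .$$

1. In (5), $S$ increases where $v'<0$. Hence $v'\ge0$.
2. In (6), where $g''<0$, the factor $v'/\rho$ is nonnegative and decreasing, and $3/\rho^2+2g'$ is decreasing. Once their product is below $8\beta$ it stays so. Hence $g''\ge0$.
3. In (7), $S>0$ forces $v>0$, and then $v\eta$ increases where $\eta'>0$. Hence $\eta'\le0$.
4. In (8), $S$ is now increasing. Hence $u'\ge0$.
5. In (9), where $u''>0$, both $\rho^2v'$ and $u'$ are nonnegative and nondecreasing. Also $\rho^2\eta'$ is nonpositive and increasing, so $\eta'$ increases. Thus $S$ increases, and $u''\le0$.

Both $u'$ and $\eta$ are therefore nonnegative and nonincreasing, which proves the claim. Step 2 is a radial analogue of a convexity property known for one-component fields [11].

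### C. The repulsion parameter

Define $r=r(\tau)$ by

$$(1-r)X^3=\frac12\int dz_0\,dz_1\,dz_2\;\langle q(z_0)q(0)\bar q(z_1)\bar q(z_2)\rangle_1\;C(z_1-z_2).\tag{10}$$

The Lebowitz inequality, recalled in Section III A, bounds the four-point function by

$$C(z_0-z_1)C(z_2)+C(z_0-z_2)C(z_1).$$

Inserting this bound in (10) gives exactly $X^3$, so $r\ge0$. The bound also supplies an integrable majorant, so $r$ is continuous in $\tau$.

*Strict positivity.* If $r=0$, equality holds at coincident points, that is, $\langle\rho^4\rangle_1=2\langle\rho^2\rangle_1^2$. Integration by parts gives $\langle v\rho^2\rangle_1=1$ and $\langle v\rho^4\rangle_1=2\langle\rho^2\rangle_1$. Since $v$ is nondecreasing and not constant, Chebyshev's inequality with weight $\rho^2$ gives

$$\langle v\rho^4\rangle_1\langle\rho^2\rangle_1>\langle v\rho^2\rangle_1\langle\rho^4\rangle_1 .$$

This says $2\langle\rho^2\rangle_1^2>\langle\rho^4\rangle_1$. Hence $r>0$.

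*The limit $\tau\to+\infty$.* To first order in $\beta$ the connected four-point function is $-4\beta$ times the integral of four propagators $C$ meeting at a point. The remainder is controlled by the skeleton inequalities [12]. At $\beta=0$ the Fourier transform of $C$ is $(\alpha+\omega^2/4)^{-1}$. Thus

$$r\sim\frac{2\beta}{X}\int\frac{d\omega}{2\pi}\frac1{(\alpha+\omega^2/4)^3}\sim\frac34\,\tau^{-3/2}.$$

*The limit $\kappa\to0$.* Rescale so that $h=-\nabla^2+\kappa^{-1}(\rho^2-1)^2$. A trial function of width $\kappa^{1/4}$ gives $e_0=O(\kappa^{-1/2})$. Therefore $\langle(\rho^2-1)^2\rangle\to0$ in any state of energy $e_0+O(1)$.

It follows that the lowest level of angular momentum $\ell$ lies above $e_0$ by at least $\ell^2/\langle\rho^2\rangle=\ell^2-o(1)$. On the other hand, the state $\min(2\rho,1)e^{i\ell\theta}\Psi$ has mean energy $e_0+\ell^2+o(1)$. Its spectral measure must then concentrate at $e_0+\ell^2$. Consequently, in norm,

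$$e^{-z(h-e_0)}e^{i\ell\theta}\Psi=e^{-z\ell^2}e^{i\ell\theta}\Psi+o(1).$$

Since $\rho\to1$ in fourth mean, the two- and four-point functions converge to those of a free rotor. For charges $\sigma_j=\pm1$ of zero sum these are $\exp\sum_{j<l}\sigma_j\sigma_l|z_j-z_l|$.

The integrals converge too, by the Lebowitz bound and the uniform gap. Hence $X\to2$, and the right side of (10) tends to

$$\frac12\int dz_0\,e^{|z_0|}\left(\int dz\,e^{-|z_0-z|-|z|}\right)^2=\int_0^\infty(1+z)^2e^{-z}dz=5 .$$

Thus

$$r\to\frac38\qquad(\kappa\to0).\tag{11}$$

Continuity, positivity and the two limits give an absolute constant $c_0>0$ with

$$r\ge c_0\quad(\tau\le1),\qquad r\ge c_0\,\tau^{-3/2}\quad(\tau>1).\tag{12}$$

## III. Derivation of the bounds

### A. Correlation inequalities and random walks

Replace each chain by a ring of points of spacing $\epsilon$. Label the points $x=(i,s)$, and write $\int_x=\epsilon\sum_x$ and $\int ds=\epsilon\sum_s$. The Boltzmann weight becomes

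$$\exp\Big[\sum_{x,y}A_{xy}q_x\bar q_y-\sum_xU(\rho_x^2)\Big],\qquad U(\rho^2)=\Big(\frac1{2\epsilon}+\epsilon\alpha\Big)\rho^2+\epsilon\beta\rho^4 .$$

Here $A_{xy}=1/4\epsilon$ between consecutive points of a chain, and $A_{xy}=\epsilon K_{ij}$ between $(i,s)$ and $(j,s)$.

At fixed $L$, correlation functions and their integrals converge to those of $H$ when $\epsilon\to0$ and the rings then become infinite. This follows from the Trotter formula and the gap of $H$. The inequalities below are derived before this limit is taken.

For $t=(t_x)$ with $t_x\ge0$, let $Z(t)$ and $\langle\cdot\rangle_t$ refer to the model with $U(\rho_x^2+t_x)$. Put $G_t(x,y)=\langle q_x\bar q_y\rangle_t$ and $G=G_0$. For decoupled chains write $Z^0$, $C_t$ and $C$.

Two standard tools are used.

*Ginibre's inequality* [13]. Consider products of nonnegative nondecreasing functions of the $\rho_x$ and cosines of integer combinations of the $\theta_x$. Any two such products have nonnegative mean and nonnegative covariance. Their means therefore increase with $K_{ij}$ and decrease with $\alpha$, $\beta$ and $t$.

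*The random-walk representation* [14]. Let $\int_{\omega:x\to y}$ denote a sum over walks, with a factor $A$ for each step and a waiting time integrated over $(0,\infty)$ for each visit to a site. Let $t_\omega$ list the total time spent at each site. Then

$$G_t(x,y)=\int_{\omega:x\to y}\frac{Z(t+t_\omega)}{Z(t)},\tag{13}$$

$$\langle q_0q_3\bar q_1\bar q_2\rangle_t=W_t(01|32)+W_t(02|31),\tag{14}$$

where

$$W_t(01|32)=\int_{\omega:0\to1}\int_{\omega':3\to2}\frac{Z(t+t_\omega+t_{\omega'})}{Z(t)} .$$

Four consequences are needed.

First, sum over one walk with the other fixed and use $G_t\le G$. This gives $W_0(01|32)\le G(0,1)G(3,2)$, and hence the Lebowitz inequality.

Second, inserting a factor $t_{\omega,x'}$ cuts a walk in two at $x'$. Therefore

$$\int_{\omega:x\to y}t_{\omega,x'}\frac{Z(t_\omega)}{Z(0)}\le G(x,x')G(x',y).\tag{15}$$

Third,

$$\frac{\partial\ln Z}{\partial t_x}=-\frac1{2\epsilon}-\epsilon\alpha-2\epsilon\beta\,[\,t_x+G_t(x,x)\,].\tag{16}$$

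Since $G_t\ge C_t$, integration of (16) gives

$$\frac{Z(t+t')}{Z(t)}\le\frac{Z^0(t+t')}{Z^0(t)}.\tag{17}$$

Fourth, cut the walk in (13) at its first interchain jump and apply (17) to the initial piece. For $x$ on chain $i$ this gives an inequality of Simon's type [15]:

$$G_t(x,y)\le C_t(x,y)+\int ds\,C\big(x,(i,s)\big)\sum_jK_{ij}\,G\big((j,s),y\big).\tag{18}$$

Below, $X_L=\int_xG(x,y)=4c\chi_L$, and $m_L$ is measured in the units of $q$.

### B. A universal condition for order

Let $\Omega$ be the ground state of $H$ and $E$ its energy. Put $\hat q_k=N^{-1/2}\sum_je^{ik\cdot j}q_j$.

Gaussian domination [16] states that the partition function cannot increase when $q_i-q_j$ is shifted by the gradient of an external field in the energy $\frac12\sum K_{ij}\int|q_i-q_j|^2$. To second order in the field this is the infrared bound

$$2\langle\hat q_k\Omega,(H-E)^{-1}\hat q_k\Omega\rangle\le\frac1{K(1-\gamma_k)}\qquad(k\ne0).$$

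For any single-site function $f$, with Fourier transform $\hat f_k$, integration by parts gives

$$\langle\hat f_k\Omega,(H-E)\hat f_k\Omega\rangle=\langle|\nabla f|^2\rangle .$$

As in Ref. [17], the Cauchy-Schwarz inequality now yields

$$|\langle\hat q_k^{\,*}\hat f_k\rangle|^2\le\frac{\langle|\nabla f|^2\rangle}{2K(1-\gamma_k)} .\tag{19}$$

The choice $f=q$ gives

$$\langle|\hat q_k|^2\rangle\le[K(1-\gamma_k)]^{-1/2}.\tag{20}$$

At $k=0$ the same steps give $(Nm_L^2)^2\le X_L$, so order and disorder exclude each other.

The new step is to take for $f$ the exact response function of Section II B. The product $\rho u$ is nondecreasing, and $|\nabla f|^2$ is bounded and nonincreasing. Ginibre's inequality and (3) therefore give, *in the coupled system*,

$$\langle|\nabla f|^2\rangle\le\frac X2\le\langle\rho u\rangle .$$

By (19), each mode $k\neq0$ then obeys

$$|\langle\hat q_k^{\,*}\hat f_k\rangle|\le\frac{\langle\rho u\rangle}{\sqrt{w(1-\gamma_k)}} .$$

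Insert this in the sum rule $\langle\rho u\rangle=N^{-1}\sum_k\langle\hat q_k^{\,*}\hat f_k\rangle$. The $k=0$ term is at most $m_L\langle u^2\rangle^{1/2}$. Hence

$$m_L\ge\frac{\langle\rho u\rangle}{\langle u^2\rangle^{1/2}}\left(1-\frac{I_L}{\sqrt w}\right),$$

where $I_L\to I$ is the corresponding sum over $k\ne0$.

Both $\rho/u$ and $u^2$ are nondecreasing, so $\langle\rho u\rangle\ge\langle\rho/u\rangle\langle u^2\rangle$. Also $\langle\rho/u\rangle\langle\rho u\rangle\ge\langle\rho\rangle^2$. The prefactor is thus at least $\langle\rho\rangle\ge\langle\rho\rangle_1$. This proves (A).

### C. Disorder beyond the mean-field threshold

The idea is to exploit the loss of weight when a walk returns to the chain it has just left. It is related to the finite-memory bounds for self-avoiding walks and Ising models [18].

In (13) at $t=0$, use (17) to replace $Z$ by $Z^0$. Classify each walk by its itinerary $i_0,\dots,i_M$, the sequence of chains it visits. It consists of pieces $\omega_l$ running along chain $i_l$ from $s_l$ to $s_{l+1}$, with a factor $K_{i_li_{l+1}}$ for each jump. In $X_L$, all of $s_0,\dots,s_M$ are integrated over.

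The pieces are now removed from the front. Let $t$ be the total time of those that remain.

*Removing one piece* gives the factor $\int ds_0\,C_t(s_0,s_1)\le X$.

*Removing three pieces at once* is better when $i_2=i_0$. The middle piece lies on a different chain and gives $C_t(s_1,s_2)\le C(s_1-s_2)$. The outer two give $W_t(01|32)$ for a single chain, after the last piece is reversed.

The kernel $C(s_1-s_2)$ is symmetric in the integration variables $s_1,s_2$. By (14), $W_t$ may therefore be replaced by $\frac12\langle q_0q_3\bar q_1\bar q_2\rangle_t$. Ginibre's inequality applies to this combination and bounds it by its value at $t=0$. By (10), the three pieces contribute at most $(1-r)X^3$.

Now read an itinerary from its start and divide it into blocks. If the next three entries have the form $i,j,i$, they make a block of weight $(1-r)w^3$. Otherwise the next entry alone makes a block of weight $w$. By translation invariance,

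$$KX_L\le\sum_{M\ge0}\mathbb E\,\big[\text{product of the block weights of }i_0,\dots,i_M\big],$$

where $\mathbb E$ refers to an infinite random walk with step probabilities $K_{ij}/K$.

The type of a block starting at entry $l$ is decided by the step from $i_{l+1}$ to $i_{l+2}$. No earlier block has examined this step. Given the past, the block is therefore a triple with probability at least $p$.

Suppose that $\Theta\equiv(1-p)w+p(1-r)w^3<1$. Then $(1-r)w^2<1$, so a triple weighs less than a single entry. The conditional mean weight of each block is thus at most $\Theta$.

Every finite itinerary consists of complete blocks of the infinite one, followed by at most two entries. Hence

$$KX_L\le\frac{1+w+w^2}{1-\Theta}$$

uniformly in $L$. This proves (B).

### D. Order for weak anharmonicity

The bound $I^2$ does not approach 1 as $\mathcal G\to0$. That regime needs a lower bound on $X_L$. Let

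$$D=\sup_s\sum_j\frac{K_{ij}}K\,G\big((j,s),(i,0)\big).$$

By (18), $G_t(x,x)\le C_t(x,x)+wD$ for all $t$.

Keep only the walks with at least one jump. Cut each at its first jump, from $(i,s)$ to $(j,s)$. Let $t$ be the time of the initial piece and $t'$ that of the rest. Integration of (16) gives

$$\begin{aligned}\ln\frac{Z(t+t')}{Z(t')}-\ln\frac{Z^0(t)}{Z^0(0)}&=-2\beta\int_xt_x\int_0^1d\lambda\,\big[t'_x+G_{\lambda t+t'}(x,x)-C_{\lambda t}(x,x)\big]\\&\ge-2\beta\int_xt_x\,(t'_x+wD).\end{aligned}$$

Therefore

$$\frac{Z(t+t')}{Z(0)}\ge\frac{Z^0(t)}{Z^0(0)}\,\frac{Z(t')}{Z(0)}\left[1-2\beta\int_xt_x(t'_x+wD)\right].$$

Sum this over both pieces, the position of the jump and the starting point. The three terms in the bracket contribute as follows.

- The first term gives exactly $wX_L$.
- With a factor $t_x$, the initial piece contributes at most $X\,C(x,(i,s))$, by (15) for decoupled chains. The term containing $wD$ is thus at most $2\beta Xw^2DX_L$ in magnitude.
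- With a factor $t'_x$, the rest contributes at most $G((j,s),x)\,G(x,y)$, again by (15). The term containing $t'_x$ is thus at most $2\beta XwDX_L$ in magnitude.

Since $X_L$ is finite, it can be divided out:

$$1\ge w\,[\,1-2\beta X(w+1)D\,].\tag{21}$$

To estimate $D$, apply (18) once more, starting from the neighbouring chain $j$. The two jumps produce a factor $\gamma_k^2$, and $|\langle\hat q_k(s)\hat q_k^{\,*}(0)\rangle|\le\langle|\hat q_k|^2\rangle$. Hence

$$D\le\frac wN\sum_k\gamma_k^2\,\langle|\hat q_k|^2\rangle .$$

Insert this in (21), pass to the continuum, and use (20) together with $2\beta X/\sqrt K=w\mathcal G$. The result is

$$w-1\le w^3(w+1)\,\mathcal G\,\big(I'_L+\sqrt K\,m_L^2\big),$$

where $I'_L\to I'$. This proves (C).

### E. The two-sided criterion

The conditions in (A)–(C) are open, so all three fail at a transition point. Take equal couplings, so that $p=1/n$.

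*Lower bound.* Failure of (B) gives $w>1$. It then gives $w^3(1-r/n)\ge1$, whence $w-1\ge r/(3n)$.

If $\alpha>0$, Ginibre's inequality gives $X\le1/\alpha$. Then $K>\alpha$, and so $\mathcal G\le2\tau^{-3/2}$. By (12), $r\ge\frac12c_0\min(1,\mathcal G)$ for every $\tau$. This proves the left side of (2), with $c_1=c_0/6$.

*Upper bound.* Failure of (A) and (C) gives

$$w-1\le\min\big\{\,I^2-1,\;\;I^6(I^2+1)\,I'\,\mathcal G\,\big\}.\tag{22}$$

With $\sigma=\sqrt{1-\gamma}$ one has

$$\frac1\sigma-1-\frac\gamma2=\frac{(1-\sigma)^2(2+\sigma)}{2\sigma}\le\frac{\gamma^2}\sigma .$$

Since $\gamma_k$ averages to zero, $I-1\le I'$.

The average of $\gamma_k^4$ is at most $3/n^2$. For $d\ge3$, the average of $(1-\gamma_k)^{-1}$ is at most its three-dimensional value, Watson's constant $1.516\ldots$. The Cauchy-Schwarz inequality then gives $I'<2.2/n$. For $d=2$, $I'$ is finite. Thus $nI'$ is bounded over all $d\ge2$, and (22) gives the right side of (2).

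## IV. Measurable quantities at the three-dimensional transition

This section concerns a tetragonal crystal. The true transition temperature is denoted by $T_c$, and $T_{3D}$ is the solution of $J\chi_1=1$.

*Interchain coupling.* For arbitrary $a(T)$, $b(T)$ and $c(T)$,

$$1<J\chi_1(T_c)\le I^2<1.654 .\tag{23}$$

A coupling deduced from a measured $T_c$ by mean-field theory is therefore always too small, but by less than 40 per cent.

For $a<0$ and $\kappa\to0$, Eq. (11) turns the failure of (B) into $24w+5w^3\ge32$. In this limit

$$1.074<J\chi_1(T_c)<1.654 .\tag{24}$$

The effective coordination number $4/w$, as defined in Refs. [5,6], is then confined between 2.41 and 3.73.

*Transition temperature.* Suppose that $b$, $c$ and $J$ are constant, and that $a(T)$ is nondecreasing with $a(T_{3D})\le0$. Below $T_{3D}$, $\tau$ is then nondecreasing in $T$. By Ginibre's inequality, $T^{2/3}\chi_1$ is nonincreasing there. Equation (23) gives

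$$0.470\,T_{3D}<I^{-3}\,T_{3D}\le T_c<T_{3D}.$$

Now let $a<0$ also be constant, as in Ref. [2]. As $J/|a|\to0$ one has $\kappa\to0$, and the limit found in Section II C reads $\chi_1\sim2a^2c/(bT)^2$. Hence $T_c/T_{3D}\sim w^{-1/2}$, and asymptotically

$$0.777<\frac{T_c}{T_{3D}}<0.965,\qquad T_{3D}\sim\frac{|a|}b\sqrt{2Jc}.\tag{25}$$

*Width of the fluctuation window.* Between $T_c$ and $T_{3D}$, mean-field theory predicts order where there is none. By (25), this window has a relative width of 3.5–22.3 per cent at weak coupling. It is thus at least comparable to the 5–8 per cent critical region estimated in Ref. [2].

For constant $a<0$, the relative width is bounded below by an absolute constant at *every* coupling. To see this, note that $|a|\chi_1$ is a continuous function of $\kappa$ alone. It is asymptotic to $4/\kappa$ for small $\kappa$, and to a multiple of $\kappa^{-1/3}$ for large $\kappa$. Hence $\ln\chi_1$ is uniformly continuous in $\ln T$. The uniform bound $w-1\ge c_0/12$ then keeps $T_c/T_{3D}$ away from 1.

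*Crossover to strong coupling.* For $a=a'(T/T_0-1)$, the one-dimensional Ginzburg width is $\Delta t_{1D}=(bT_0)^{2/3}/(a'c^{1/3})$. In terms of it,

$$\mathcal G=\frac{T}{T_0}\left(\frac{a'\Delta t_{1D}}J\right)^{3/2}.$$

By (2), the error in $J\chi_1=1$ is of order one for $\mathcal G\gtrsim1$, and falls in proportion to $\mathcal G$ at stronger coupling. For a transition near $T_0$, the mean-field condition is accurate precisely when $J\gg a'\Delta t_{1D}$.

## V. Conclusions

Four results have been established.

(1) The relative error of the interchain mean-field condition is of exact order $\min(1,\mathcal G)/n$. This supplies the criterion sought in Ref. [2] and covers the whole crossover from weak to strong coupling.

(2) For a tetragonal crystal, the exact single-chain susceptibility fixes the critical coupling to within a factor 1.654. This holds however strong the amplitude fluctuations are, and however the coefficients depend on temperature.

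(3) Anisotropy does not make the mean-field condition exact. Only a large coordination number or a small $\mathcal G$ does.

(4) For constant coefficients with $a<0$, the relative shift of the transition lies between two positive parameter-independent constants.

Several matters remain open.

(a) The constant $c_1$ is proved positive but has not been evaluated. Computing $r(\tau)$ from the eigenfunctions of $h$ would make (B) numerical for every $\kappa$.

(b) Following the walks for more than two jumps should narrow the interval (24).

(c) The specific heat anomaly and coherence lengths of Ref. [2] have not been bounded here.

## Appendix: Previous criteria for order and disorder

*Disorder.* Iterating (18) gives a finite susceptibility for $w<1$. This is the usual mean-field bound. The stability condition of Ref. [8] is of the same kind, with $X$ estimated through the gap of $h$. Statement (B) extends the disordered region strictly beyond it, for every $a$, $b$ and $c$.

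*Order.* The method of Refs. [7,8] combines an infrared bound on $\langle\rho^2\rangle$ with a lower bound taken from the shape of the potential. For the present model, stability of the ground state under a uniform shift of all $q_i$ gives

$$\alpha-K+4\beta\langle\rho^2\rangle\ge0 .$$

Together with (20), this proves order when $K-\alpha>4\beta I/\sqrt K$. As $\kappa\to0$ that condition requires $w>8I^2$, which is about 13.2 for a tetragonal crystal. Statement (A) lowers this threshold by a factor of eight.

For spins of fixed length, the argument of Section III B reduces to the method of Refs. [9,17]. Its extension to a fluctuating amplitude, with no loss in the constant, depends on the monotonicity proved in Section II B.
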